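\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem*{conv}{Convention}
\newtheorem*{ackn*}{Acknowledgement}
\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand\Cut{\mathrm{Cut}}
\newcommand\Pol{\mathrm{Pol}}
\newcommand\var{\mathrm{var}}
\newcommand\bu{{\bullet}}
\newcommand\pre{\sqsubset}
\newcommand\pree{\sqsubseteq}
\newcommand\wt{\widetilde}

\begin{document}

\hfill{\tiny 2026-12}

\title{Partial Garside maps, self-distributivity, and the Polish Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
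The Polish Algorithm compares two bracketed expressions modulo the law $x(yz)=(xy)(xz)$ by repeatedly removing the leftmost discrepancy between their postfix notations. Whether it always stops has been an open question since the 1990s [Dehornoy, Braids and Self-Distributivity, Birkh\"auser (2000), Chap.~IX]. We prove that it does, with an explicit bound. The proof iterates partial versions of the map that underlies the left-Garside structure of self-distributivity.
\end{abstract}

\maketitle

The word problem of the left self-distributivity law
\begin{equation}
\tag{LD} x(yz)=(xy)(xz)
\end{equation}
was solved in the early 1990s, first under a large cardinal hypothesis~\cite{Lav} and then unconditionally~\cite{DehB}. Several methods are available. They rely on normal forms~\cite{LavD, DehN}, on subword reversing, or on braids; see~\cite{Book}.

The simplest method has resisted analysis. Write the two expressions in right Polish notation and find the first place where they differ. If one has a variable there and the other has an operation symbol, apply~LD to the former so that it gets an operation symbol too, and start again. This is Dehornoy's \emph{Polish Algorithm} \cite{DehS}, \cite[Chapter~IX]{Book}. When it stops, it tells whether the expressions are equivalent. However, each step makes an expression longer and may create new discrepancies. Termination is proved in those references for special pairs only. The general question is recorded as open in the survey~\cite{Survey}, and we know of no later progress on it. Recent work on free self-distributive systems, such as~\cite{CHMT}, deals with other questions. Our result is
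\begin{quote}
\emph{The Polish Algorithm stops on every pair of expressions,}
\end{quote}
(Theorem~\ref{T:Main}).

We start from the central idea of~\cite{LG}. Self-distributivity has no global Garside element, but each expression~$t$ has a local one, which expands~$t$ into a certain expression~$\phi(t)$. The iterates of~$\phi$ then play the role of the powers of Garside's braid~$\Delta_n$. In particular, they provide finite sets inside which the computation of a least common multiple is trapped.

We wish to trap the Polish Algorithm in the same way, and there are two obstacles. First, the algorithm does not compute least common multiples: it copies subexpressions together with all the expansions already made in them. We therefore replace divisibility by a weaker relation, the inclusion of sets of \emph{cuts}. Second, two equivalent expressions need not be expansions of a common one, as $x(x(xx))$ and $((xx)x)(x(xx))$ show. They only have a common expansion, and in the latter a subexpression may be more developed than its copies. To let the copies catch up, we first apply~$\phi$ to the rightmost leaves only, and activate the other leaves one at a time, from right to left. The outcome is
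\begin{quote}
\emph{A delayed iteration of~$\phi$ produces a finite set of cuts that is closed under all the copies the algorithm can make,}
\end{quote}
(Theorem~\ref{T:Stable}).

\begin{ackn*}
The map~$\phi$, the cuts of a term, the description of the cuts of~$\phi(t)$, and the comparison of terms through a variable clash are due to Dehornoy \cite{DehF, DehB, DehN, Book}. So is the plan of bounding the algorithm by a sufficiently good expansion \cite[Chapter~IX]{Book}. Lemmas~\ref{L:Cuts}, \ref{L:Prefix} and~\ref{L:Clash} are essentially known, and we prove them in order to fix their exact form. Lemma~\ref{L:Lyndon} is modelled on the defining property of Lyndon words. The new ingredients are the rules for generic pairs and the delayed iteration.
\end{ackn*}

The paper has four sections. Section~\ref{S:LD} recalls the background and describes the algorithm. Section~\ref{S:Generic} studies the products that can occur when a given term is expanded. Section~\ref{S:Patterns} introduces the partial versions of~$\phi$ and a criterion for termination. The main results are stated and proved in Section~\ref{S:Main}. The only outside result they depend on is Proposition~\ref{P:Known}.

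\section{Self-distributivity and the Polish Algorithm}
\label{S:LD}

We fix the notation, define the algorithm, and attach to every term a finite sequence of elements of a free LD-system.

\subsection{Free LD-systems}

A \emph{term} is a bracketed expression in the variables $x_1,x_2,\dots$, also viewed as a binary tree. Its leaves are numbered from left to right. We write~$x$ for~$x_1$, and a \emph{one-variable term} is a term involving~$x$ only.

\begin{conv}
Missing brackets are placed on the left, so $a\,b_1b_2\cdots b_m$ stands for $(\cdots((ab_1)b_2)\cdots)b_m$.
\end{conv}

An \emph{atomic expansion} replaces a subterm $s(rr')$ with $(sr)(sr')$. An \emph{expansion} of~$t$ is a term obtained from~$t$ by finitely many atomic expansions, possibly none. LD-equivalence is the equivalence relation so generated, and $[t]$ is the class of~$t$. The classes form the free LD-system~$F$, in which every map $v\mapsto uv$ is an endomorphism. The classes of one-variable terms form the free LD-system~$A$ on one generator. Replacing all variables with~$x$ defines a map $t\mapsto\bar t$ on terms and a homomorphism $v\mapsto\bar v$ of~$F$ onto~$A$.

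For $u,v$ in~$F$, we say that $u$ is a \emph{proper prefix} of~$v$, written $u\pre v$, if $v=u\,v_1\cdots v_m$ holds for some $v_1,\dots,v_m$ with $m\ge1$. We say that $u$ is a \emph{prefix} of~$v$, written $u\pree v$, if $u\pre v$ or $u=v$ holds. The relation~$\pre$ is transitive, and it is preserved by left multiplication and by $v\mapsto\bar v$.

\begin{prop}[{\cite{DehF, DehB}, \cite[Chapter~V]{Book}}]
\label{P:Known}
$(i)$ Any two LD-equivalent terms have a common expansion.

$(ii)$ The restriction of~$\pre$ to~$A$ is a strict linear ordering.
\end{prop}

We denote this ordering of~$A$ by~$<$. Its least element is~$x$, we always have $a<ab$, and every map $b\mapsto ab$ is strictly increasing.

The map~$\phi$ of~\cite{DehF, LG} is defined on terms by $\phi(x_i)=x_i$ and $\phi(st)=\phi(s)\circledast\phi(t)$, where $s\circledast t$ is obtained from~$t$ by replacing each variable~$x_i$ with~$sx_i$. The expansions from~$t$ to~$\phi(t)$ underlie the left-Garside map of~\cite{LG}, and Proposition~\ref{P:Known}$(i)$ is proved by iterating them.

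An application of~LD never duplicates or moves the last leaf of a term. Hence the index~$\var(v)$ of the last variable is well defined for $v$ in~$F$, and so is the operation of changing that variable. We write $u\approx v$ if $u$ and~$v$ differ at most by their last variable. This is an equivalence relation, and it follows from the definitions that
\begin{equation}
\label{E:Approx}
\parbox{10cm}{if $u\approx v$ holds, then $u$ and $v$ have the same proper prefixes, and we have $\bar u=\bar v$ and $v'u\approx v'v$ for every~$v'$.}
\end{equation}

\subsection{The algorithm}

The \emph{Polish word} of a term is defined by $\Pol(x_i)=x_i$ and $\Pol(st)=\Pol(s)\,\Pol(t)\,\bu$. Every initial segment of a Polish word can be written in a unique way as $\Pol(s_1)\cdots\Pol(s_k)$.

Assume that the longest common initial segment $P=\Pol(s_1)\cdots\Pol(s_k)$ of $\Pol(t)$ and $\Pol(t')$ is followed by a variable in~$\Pol(t)$ and by~$\bu$ in~$\Pol(t')$. Then we have $k\ge2$. Put $s=s_{k-1}$ and $r=s_k$. In~$t'$, these occurrences of $s$ and~$r$ form the subterm~$sr$. In~$t$, they are the beginning of a subterm
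\begin{equation}
\label{E:Before}
s\,(r\,r_1\cdots r_m)\qquad\text{with $m\ge1$.}
\end{equation}
By $m$ atomic expansions, the outermost one first, this subterm becomes
\begin{equation}
\label{E:After}
(sr)(sr_1)\cdots(sr_m),
\end{equation}
and the Polish word of the new term begins with~$P\bu$.

\begin{defi}
A \emph{Polish step} on the pair $(t,t')$ consists in replacing \eqref{E:Before} with~\eqref{E:After} in~$t$ in the above situation, or in doing the same in~$t'$ when the roles of $t$ and~$t'$ are exchanged. The \emph{Polish Algorithm} performs Polish steps as long as one is possible.
\end{defi}

So the algorithm stops when one of the two words is an initial segment of the other, or when the first discrepancy involves two variables.

\begin{exam}
Start with $t=x((xx)x)$ and $t'=(xx)(x(xx))$. The first step changes~$t$ into $t_1=((xx)(xx))(xx)$. The next three steps change~$t'$ into $(xx)((xx)(xx))$, then $((xx)(xx))((xx)(xx))$, then~$t_1t_1$. The algorithm stops there, and we conclude that $[t]<[t']$ holds.
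\end{exam}

\subsection{Cuts}

\begin{defi}
Assume that $t$ is a term with $n$~leaves. For $i\le n$, the \emph{$i$th cut} of~$t$ is the class of the term whose Polish word is obtained by truncating~$\Pol(t)$ after its $i$th variable and appending the needed number of symbols~$\bu$. The set of all cuts of~$t$ is denoted by~$\Cut(t)$. For $i<n$, we denote by~$p(i)$ the first leaf of the largest subterm of~$t$ whose last leaf is~$i$.
\end{defi}

\begin{lemm}
\label{L:Cuts}
Assume that $t$ is a term with cuts $c_1,\dots,c_n$.

$(i)$ We have $c_i\,c_{p(i)}\approx c_{i+1}$ for $i<n$, whence $c_1\pre\dots\pre c_n=[t]$.

$(ii)$ For $p(i)\le j\le i<n$, we have $p(i)\le p(j)$.

$(iii)$ If $t'$ is obtained from~$t$ by replacing a subterm $s(rr')$ with $(sr)(sr')$, then $\Cut(t')$ consists of~$\Cut(t)$ and of the products~$c_ic_j$, where $i$ is the last leaf of~$r$ and $j$ ranges over the leaves of~$s$.
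\end{lemm}

\begin{proof}
If a subterm is preceded in~$\Pol(t)$ by $\Pol(s_1)\cdots\Pol(s_k)$, call the endomorphism $g\colon v\mapsto[s_1]([s_2](\cdots([s_k]v)\cdots))$ its \emph{context}. The cuts of~$t$ at the leaves of the subterm are the images under~$g$ of the cuts of the subterm.

$(i)$ There is a subterm $ss'$ such that $i$ is the last leaf of~$s$ and $i+1$ is the first leaf of~$s'$. The first leaf of~$s$ is then~$p(i)$. Let $g$ be the context of~$ss'$, and let $y,y'$ be the first variables of $s$ and~$s'$. We find
\[
c_i\,c_{p(i)}=g([s])\,g(y)=g([s]y)\approx g([s]y')=c_{i+1}.
\]
Then \eqref{E:Approx} gives $c_i\pre c_{i+1}$.

$(ii)$ With the same notation, the largest subterm ending at a leaf of~$s$ is contained in~$s$.

$(iii)$ The cuts at leaves outside $s(rr')$ are unchanged. So are those at the leaves of~$r$ and of the first copy of~$s$ and, by~LD, those at the leaves of~$r'$. If $g$ is the context of~$s(rr')$, the second copy of~$s$ contributes the elements $g([sr]c)=g([sr])\,g(c)$ with $c$ in~$\Cut(s)$. These are the announced products.
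\end{proof}

\section{Generic pairs}
\label{S:Generic}

By Lemma~\ref{L:Cuts}$(iii)$, expanding a term creates products of cuts. We now single out the products that remain valid when the leaves of the initial term are given distinct variables, and establish the rules they obey.

\subsection{Prefixes and clashes}

\begin{lemm}
\label{L:Prefix}
Assume that $t$ is a term, and put $v=[t]$.

$(i)$ The prefixes of~$v$ are the cuts of the expansions of~$t$.

$(ii)$ They are linearly ordered by~$\pre$, and $u\mapsto\bar u$ is an increasing bijection from them onto $\{a\in A\mid a\le\bar v\}$.
\end{lemm}

\begin{proof}
$(i)$ Cuts are prefixes by Lemma~\ref{L:Cuts}$(i)$. Conversely, a prefix of~$v$ is the class of an iterated left subterm of some term~$t'$ equivalent to~$t$, hence it is a cut of~$t'$. By Lemma~\ref{L:Cuts}$(iii)$, it is still a cut of a common expansion of $t$ and~$t'$.

$(ii)$ Any two prefixes of~$v$ are cuts of one term, again by Proposition~\ref{P:Known}$(i)$, so they are comparable. The map $u\mapsto\bar u$ preserves~$\pre$, which is irreflexive on~$A$, so it is strictly increasing. Finally, every $a\le\bar v$ is a cut of an expansion of~$\bar t$. Performing the same expansions in~$t$ gives a prefix of~$v$ that is mapped to~$a$.
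\end{proof}

\begin{defi}
For $u,v$ in~$F$, we write $u\ll v$ if there exist $u'\pree u$ and $v'\pree v$ satisfying $u'\approx v'$ and $\var(u')<\var(v')$. We call $(u',v')$ a \emph{clash} for $u$ and~$v$.
\end{defi}

\begin{lemm}
\label{L:Clash}
The relation~$\ll$ is transitive and preserved by left multiplication. Moreover, $u\ll v$ excludes $u\pree v$.
\end{lemm}

\begin{proof}
Left multiplication maps a clash to a clash. If $u\pree v$ held, the two entries of a clash would be distinct prefixes of~$v$ with the same image in~$A$, contradicting Lemma~\ref{L:Prefix}$(ii)$.

Assume $u\ll v\ll z$, with clashes $(u',v')$ and $(v'',z'')$. The prefixes $v'$ and~$v''$ of~$v$ are comparable. For $v'\pre v''$, we have $v'\pre z''$ by~\eqref{E:Approx}, so $(u',v')$ is a clash for $u$ and~$z$. For $v''\pre v'$, we have $v''\pre u'$, so $(v'',z'')$ is one. For $v'=v''$, the pair $(u',z'')$ is one.
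\end{proof}

\begin{lemm}
\label{L:Lyndon}
Assume that the variables of~$t$ are $x_1,\dots,x_n$ from left to right, and put $v=[t]$. Then every proper prefix~$u$ of~$v$ satisfies
\[
uu\ll v\qquad\text{and}\qquad uv\ll v.
\]
\end{lemm}

\begin{proof}
The first relation implies the second, because $uu$ is a prefix of~$uv$. By Lemma~\ref{L:Prefix}$(i)$, $u$ is a cut, and not the last one, of an expansion of~$t$. We use induction on the number of atomic expansions.

If $u$ is the cut~$c_i$ of~$t$, then $c_ic_{p(i)}$ is a prefix of~$uu$, and its last variable has index $p(i)<i+1$. By Lemma~\ref{L:Cuts}$(i)$, the pair $(c_ic_{p(i)},c_{i+1})$ is a clash for $uu$ and~$v$.

A cut created by an atomic expansion has the form $u=u_1u_2$, where $u_1$ and~$u_2$ are cuts of the preceding term other than the last one. The induction hypothesis and Lemma~\ref{L:Clash} give $uu=u_1(u_2u_2)\ll u_1v\ll v$.
\end{proof}

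\subsection{The rules for generic pairs}

Let $t$ be a one-variable term, and put $T=[t]$. Let $t^\sharp$ be obtained from~$t$ by putting the variable~$x_i$ at the $i$th leaf, for each~$i$. For $a\le T$, we denote by~$\tilde a$ the unique prefix of~$[t^\sharp]$ whose image in~$A$ is~$a$. In particular, $\tilde T$ is~$[t^\sharp]$. These lifts depend on the term~$t$, and not only on its class.

\begin{defi}
For $a,b\le T$, we say that the pair $(a,b)$ is \emph{$t$-generic} if $\tilde a\,\tilde b\approx u$ holds for some prefix~$u$ of~$\tilde T$.
\end{defi}

In this case we have $a<ab\le T$, and $u$ is~$\wt{ab}$.

\begin{prop}
\label{P:Rules}
Assume that $t$ is a one-variable term, and write ``generic'' for ``$t$-generic''.

$(i)$ If $a$ and~$aq$ are consecutive cuts of an expansion of~$t$, then $(a,q)$ is generic.

$(ii)$ If $(a,q)$ is generic, then we have $q\le a$. Moreover, every $b<q$ satisfies $\wt{ab}=\tilde a\,\tilde b$, so $(a,b)$ is generic.

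$(iii)$ If $(b,c)$ and $(a,bc)$ are generic, then so are $(a,b)$, $(a,c)$ and $(ab,ac)$.

$(iv)$ Assume that $(a,q)$ is generic and $b,c<q$ holds. If $(ab,ac)$ is generic, then so are $(b,c)$ and $(a,bc)$.
\end{prop}

\begin{proof}
$(i)$ Perform the same expansions in~$t^\sharp$ and apply Lemma~\ref{L:Cuts}$(i)$ to the resulting term. Its cuts are prefixes of~$\tilde T$. If $\tilde a$ is~$c_i$, then the image of~$c_{p(i)}$ in~$A$ is~$q$ by left cancellation, and we obtain $\tilde a\,\tilde q\approx c_{i+1}$.

$(ii)$ For $b<q$, we have $\tilde a\,\tilde b\pre\tilde a\,\tilde q$. So $\tilde a\,\tilde b$ is a prefix of~$\tilde T$ by~\eqref{E:Approx}, and it must be~$\wt{ab}$. If $a<q$ held, then $\tilde a\,\tilde a$ would be a prefix of~$\tilde T$, contradicting Lemmas~\ref{L:Lyndon} and~\ref{L:Clash}.

$(iii)$ By~$(ii)$, we have $c\le b<bc$. So $(a,b)$ and $(a,c)$ are generic, and we find
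\[
\wt{ab}\;\wt{ac}=(\tilde a\,\tilde b)(\tilde a\,\tilde c)=\tilde a(\tilde b\,\tilde c)\approx\tilde a\;\wt{bc}\approx\wt{a(bc)}.
\]

$(iv)$ Put $z=\tilde b\,\tilde c$. By~$(ii)$, we have $\wt{ab}\;\wt{ac}=\tilde az$. So the hypothesis says that $\tilde az$ is $\approx$-equivalent to a prefix of~$\tilde T$. It also implies $ac\le ab$, whence $c\le b$ and $z\pree\tilde b\,\tilde b$. By Lemma~\ref{L:Lyndon}, there is a clash $(u',v')$ for $\tilde b\,\tilde b$ and~$\tilde T$. Being prefixes of~$\tilde b\,\tilde b$, the elements $z$ and~$u'$ are comparable.

Suppose $u'\pre z$. Then we have $\tilde au'\pre\tilde az$, so $\tilde au'$ is a prefix of~$\tilde T$. On the other hand, $u'\ll\tilde T$ and Lemma~\ref{L:Lyndon} give $\tilde au'\ll\tilde a\tilde T\ll\tilde T$. This contradicts Lemma~\ref{L:Clash}.

Hence we have either $z=u'\approx v'$, or $z\pre u'$ and therefore $z\pre v'$. In both cases $(b,c)$ is generic. Then $\tilde a\;\wt{bc}\approx\tilde az$ shows that $(a,bc)$ is generic.
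\end{proof}

\section{Patterns and partial Garside maps}
\label{S:Patterns}

We now work inside~$A$. We isolate the combinatorial properties of sets of cuts, state a closure condition that traps the algorithm, and describe the operations that will achieve it.

\subsection{Patterns}

\begin{defi}
\label{D:Pattern}
A \emph{pattern with top~$T$} is a finite subset~$C$ of~$A$, with least element~$x$ and greatest element~$T$, that satisfies the following conditions.

$(i)$ For each $a\ne T$ in~$C$, the successor~$a^+$ of~$a$ in~$C$ has the form $a\,\pi(a)$ with $\pi(a)\in C$ and $\pi(a)\le a$.

$(ii)$ For $a,b$ in~$C$, the relation $\pi(a)\le b\le a<T$ implies $\pi(a)\le\pi(b)$.

\noindent The element~$\pi(a)$ is unique. We call it the \emph{pointer} of~$a$, and write~$\pi_C(a)$ when needed.
\end{defi}

By Lemma~\ref{L:Cuts}, the cuts of a one-variable term~$t$ form a pattern. It has as many elements as $t$ has leaves, and the pointer of~$c_i$ is~$c_{p(i)}$. Adding elements to a pattern can only make successors smaller. So, for patterns with the same top,
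\begin{equation}
\label{E:Monotone}
C\subseteq C'\quad\text{implies}\quad\pi_{C'}(a)\le\pi_C(a)\quad\text{for each $a\ne T$ in $C$.}
\end{equation}

\begin{defi}
Assume that $t$ is a one-variable term. A pattern~$C$ with top~$[t]$ is called \emph{$t$-stable} if it contains~$ab$ whenever $a$ and~$b$ lie in~$C$, the pair $(a,b)$ is $t$-generic, and $b\ge\pi_C(a)$ holds.
\end{defi}

\begin{prop}
\label{P:Trap}
Assume that $t_1,t_2$ are LD-equivalent one-variable terms, and that $C$ is a pattern that includes $\Cut(t_1)$ and $\Cut(t_2)$ and is both $t_1$-stable and $t_2$-stable. Then every term produced by the Polish Algorithm from $(t_1,t_2)$ has all its cuts in~$C$. In particular, these terms have at most $|C|$ leaves, and the algorithm stops after fewer than $2|C|$ steps.
\end{prop}

\begin{proof}
Let $(t,t')$ be the current pair, and assume that the cuts of $t$ and~$t'$ lie in~$C$. By symmetry, we may assume that the next step replaces \eqref{E:Before} with~\eqref{E:After} in~$t$, which is an expansion of~$t_1$.

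Let $f$ and~$q$ be the cuts of~$t$ at the first leaves of $s$ and~$r$ respectively. For $0\le j<m$, let $a_j$ be the cut of~$t$ at the last leaf of $r\,r_1\cdots r_j$. Applying Lemma~\ref{L:Cuts}$(iii)$ to each of the $m$ atomic expansions, we see that the new cuts are the products
\[
a_jb\qquad\text{with $0\le j<m$, \ $b\in\Cut(t)$ \ and \ $f\le b<q$.}
\]
The pointer of~$a_j$ in~$\Cut(t)$ is~$q$. So all these pairs $(a_j,b)$ are $t_1$-generic, by Proposition~\ref{P:Rules}$(i)$ and~$(ii)$. As $C$ is $t_1$-stable, it suffices to prove $\pi_C(a_j)\le f$.

The cuts $f$ and~$a_0$ only depend on the common initial segment of $\Pol(t)$ and $\Pol(t')$. So they are also the cuts of~$t'$ at the first and last leaves of its subterm~$sr$. Hence the pointer of~$a_0$ in~$\Cut(t')$ is at most~$f$, and \eqref{E:Monotone} gives $\pi_C(a_0)\le f$. For $j\ge1$, \eqref{E:Monotone} gives $\pi_C(a_j)\le q\le a_0\le a_j$. Then Definition~\ref{D:Pattern}$(ii)$ implies $\pi_C(a_j)\le\pi_C(a_0)\le f$.

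So the cuts remain in~$C$. The bound follows, since each step increases the number of leaves of one of the two terms.
\end{proof}

\begin{exam}
\label{X:Unstable}
Put $s=x(xx)$ and $s'=(xx)(xx)$. Then $u=(s'x)(sx)$ is an expansion of $t=s(xx)$, but $\Cut(u)$ is not $t$-stable. Indeed, the pointer of $a=[sx]$ is~$a$ in~$\Cut(t)$, and it is~$x$ in~$\Cut(u)$. The element $b=[(xx)x]$ is a cut of~$u$ below~$a$, so stability would require $ab\in\Cut(u)$. This fails, because the second copy of~$s$ has not been expanded.
\end{exam}

\subsection{The maps $\phi_X$}

\begin{defi}
\label{D:Phi}
Assume that $C$ is a pattern with top~$T$. A subset~$X$ of $C\setminus\{T\}$ is called \emph{saturated} if it contains every $a\ne T$ of~$C$ that satisfies $\pi(a)\le b\le a$ for some~$b$ in~$X$. In this case, we define the set $C'=\phi_X(C)$ by inserting in~$C$, for each~$a$ in~$X$ taken in increasing order, the elements
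\begin{equation}
\label{E:New}
ab\qquad\text{with $b\in C'$ and $b<\pi(a)$.}
\end{equation}
\end{defi}

The elements~\eqref{E:New} lie strictly between $a$ and~$a^+$, and they only depend on the part of~$C'$ below~$a$. So the recursion makes sense, and every element of $C'\setminus C$ has a unique expression~\eqref{E:New}, which we call its \emph{decomposition}.

For $C=\Cut(t)$ and $X=C\setminus\{T\}$, the set $\phi_X(C)$ is $\Cut(\phi(t))$. This is the description of the cuts of~$\phi(t)$ by descents given in \cite{DehN} and \cite[Chapter~VI]{Book}; we use it only in Proposition~\ref{P:Ancestor}. Thus $\phi_X$ is the part of the Garside map that acts on the leaves in~$X$.

\begin{lemm}
\label{L:Phi}
Assume that $X$ is a saturated subset of a pattern~$C$ with top~$T$.

$(i)$ The set $C'=\phi_X(C)$ is a pattern with at most $2^{|C|-1}$ elements. Its pointers are given by $\pi'(a)=x$ for $a$ in~$X$, by $\pi'(a)=\pi(a)$ for the other elements $a\ne T$ of~$C$, and by $\pi'(ab)=a\,\pi'(b)$ for the elements~\eqref{E:New}.

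$(ii)$ If all pairs $(a,\pi(a))$ are $t$-generic, then so are all pairs $(a,\pi'(a))$.
\end{lemm}

\begin{proof}
$(i)$ We argue from left to right. For $a$ in~$X$, the successor of~$a$ in~$C'$ is~$ax$, and Condition~$(ii)$ of Definition~\ref{D:Pattern} is trivial at~$a$. For $a\ne T$ in $C\setminus X$, the successor is unchanged. As $X$ is saturated, the interval from $\pi(a)$ to~$a$ contains no element of~$X$, so neither its elements nor their pointers change.

Consider now an element~$ab$ as in~\eqref{E:New}. The successor $b\,\pi'(b)$ of~$b$ in~$C'$ is at most~$\pi(a)$. Hence the successor of~$ab$ is
\[
a(b\,\pi'(b))=(ab)(a\,\pi'(b)).
\]
The interval of~$C'$ from $a\,\pi'(b)$ to~$ab$, with its pointers, is the image of the interval from $\pi'(b)$ to~$b$ under left multiplication by~$a$. So Condition~$(ii)$ at~$ab$ follows from Condition~$(ii)$ at~$b$.

Finally, let $f_i$ be the number of elements of~$C'$ strictly below the $i$th element of~$C$. We have $f_1=0$ and $f_{i+1}\le2f_i+1$, whence $|C'|\le2^{|C|-1}$.

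$(ii)$ For $a$ in~$C$, use Proposition~\ref{P:Rules}$(ii)$. For an element~\eqref{E:New}, the pair $(b,\pi'(b))$ is generic by induction, and $(a,b\,\pi'(b))$ is generic because of $b\,\pi'(b)\le\pi(a)$. So $(ab,a\,\pi'(b))$ is generic by Proposition~\ref{P:Rules}$(iii)$.
\end{proof}

\subsection{Delayed iteration}
\label{S:Delay}

Let $u$ be a one-variable term with cuts $d_1<\dots<d_n=T$. We define the \emph{delay} of the $i$th leaf by
\begin{equation}
\label{E:Delay}
w(n)=0,\qquad w(i)=w(i+1)+i\quad\text{for $i<n$.}
\end{equation}
So $w$ is decreasing, and its largest value is $N=n(n-1)/2$.

We construct patterns $C_0\subseteq C_1\subseteq\cdots$, and give each of their elements~$a$ a \emph{label}~$\lambda(a)$ in $\{1,\dots,n\}$. We start with $C_0=\Cut(u)$ and $\lambda(d_i)=i$. Given~$C_j$, we put
\[
X_j=\{\,a\in C_j\mid a\ne T\text{ and }w(\lambda(a))\le j\,\},\qquad C_{j+1}=\phi_{X_j}(C_j).
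\]
A new element with decomposition~$ab$ receives the label~$\lambda(b)$, and labels never change afterwards. We write~$\pi_j$ for the pointers of~$C_j$. The next lemma shows that the construction is legitimate.

\begin{lemm}
\label{L:Saturated}
For each~$j$, the set $X_j$ is saturated in~$C_j$.
\end{lemm}

\begin{proof}
We prove the following by induction on~$j$: if $a\ne T$ lies in $C_j\setminus X_j$, then every~$b$ of~$C_j$ with $\pi_j(a)\le b\le a$ satisfies $\lambda(b)\le\lambda(a)$. This implies $w(\lambda(b))>j$, hence $b\notin X_j$, which gives saturation.

The property is obvious for $j=0$. Assume it for~$j$, and let $a\ne T$ lie in $C_{j+1}\setminus X_{j+1}$. If $a$ belongs to~$C_j$, it is not in~$X_j$. Then the interval from its pointer to~$a$ is the same in $C_j$ and in~$C_{j+1}$, and we are done. Otherwise, let $a_1a_2$ be the decomposition of~$a$. The interval from $\pi_{j+1}(a)$ to~$a$ is a copy, with the same labels, of the interval from $\pi_{j+1}(a_2)$ to~$a_2$. We have $a_2<a$ and $\lambda(a_2)=\lambda(a)$, so we conclude by induction on~$a$ in the finite set~$C_{j+1}$.
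\end{proof}

We record a consequence of Lemma~\ref{L:Phi}$(i)$ and~\eqref{E:Monotone}:
\begin{equation}
\label{E:Active}
a\in X_j\quad\text{implies}\quad\pi_k(a)=x\quad\text{for every $k>j$.}
\end{equation}

\section{The main results}
\label{S:Main}

Let $E(n)$ be the number obtained from~$n$ by applying $n(n-1)/2$ times the function $m\mapsto2^{m-1}$. Our two results are as follows.

\begin{thrm}
\label{T:Stable}
Assume that $u$ is a one-variable term with $n$~leaves. Then the pattern~$C_N$ of Section~\ref{S:Delay} includes~$\Cut(u)$, it has at most $E(n)$ elements, and it is $t$-stable for every term~$t$ of which $u$ is an expansion.
\end{thrm}

\begin{thrm}
\label{T:Main}
The Polish Algorithm stops on every pair of terms $(t,t')$. More precisely, there exist one-variable terms of the form
\begin{equation}
\label{E:Padded}
\bar t\,s_1\cdots s_p\qquad\text{and}\qquad\bar t'\,s'_1\cdots s'_q\qquad\text{with $p,q\ge0$}
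\end{equation}
that have a common expansion. If the latter has $n$~leaves, then the algorithm makes fewer than $2E(n)$ steps, and the terms it produces have at most $E(n)$ leaves.
\end{thrm}

\subsection{Proof of Theorem~\ref{T:Stable}}

We keep the notation of Section~\ref{S:Delay}. We fix a term~$t$ of which $u$ is an expansion, and ``generic'' means $t$-generic. By Proposition~\ref{P:Rules}$(i)$ and Lemma~\ref{L:Phi}$(ii)$,
\begin{equation}
\label{E:Edges}
\text{the pair $(a,\pi_j(a))$ is generic for every $j$ and every $a\ne T$ in $C_j$.}
\end{equation}

Call a triple $(j,a,b)$ \emph{admissible} if $a$ and~$b$ lie in~$C_j$, the pair $(a,b)$ is generic, and $b\ge\pi_j(a)$ holds. We then have $b\le a<ab\le T$. The \emph{rank} of the triple is $\max(j,w(\lambda(b)))$. The next lemma says that either $ab$ is already present as a copy of~$b$, or it gets a larger label and appears no later than the stage given by the rank.

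\begin{lemm}
\label{L:Key}
Assume that $(j,a,b)$ is admissible, of rank~$k$. Then $c=ab$ satisfies
\begin{equation}
\label{E:Good}
\bigl(\,c\in C_j\text{ and }\lambda(c)=\lambda(b)\,\bigr)
\quad\text{or}\quad
\bigl(\,c\in C_k\text{ and }\lambda(c)>\lambda(b)\,\bigr).
\end{equation}
In particular, we have $ab\in C_k$ and $\lambda(ab)\ge\lambda(b)$.
\end{lemm}

\begin{proof}
Say that $(j,a,b)$ is \emph{old} if $j\ge1$ and $a\in C_{j-1}$ hold. We order admissible triples lexicographically. The successive criteria for coming first are
\begin{center}
smaller rank; \ larger $\lambda(b)$; \ smaller $j$; \ smaller $ab$; \ being old; \ larger $a$.
\end{center}
This ordering is well-founded, because there are finitely many triples of each rank. We use induction with respect to it. Fix $(j,a,b)$, and call an element~$c$ \emph{good} if it satisfies~\eqref{E:Good}. The following step will be used twice.

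\begin{claim}
Assume $j\ge1$ and $ab=a'c$, where $(a',c)$ is generic, $a'$ lies in~$X_{j-1}$, and $c$ is good. Assume moreover that $a'>a$ holds or that $(j,a,b)$ is not old. Then $ab$ is good.
\end{claim}

\noindent Suppose first $c\in C_j$ and $\lambda(c)=\lambda(b)$. By~\eqref{E:Active}, the triple $(j,a',c)$ is admissible. It agrees with $(j,a,b)$ on the first four criteria, and it is old. So it precedes $(j,a,b)$ by the last assumption, and the induction hypothesis says that $a'c$ is good. Suppose now $c\in C_k$ and $\lambda(c)>\lambda(b)$. Then $(k,a',c)$ is admissible by~\eqref{E:Active}, it has rank~$k$, and it precedes $(j,a,b)$ by the second criterion. We obtain $a'c\in C_k$ and $\lambda(a'c)\ge\lambda(c)>\lambda(b)$. This proves the claim.

\smallskip
\emph{Case 1: $j=0$.} Write $a=d_i$, $\pi_0(a)=d_p$ and $b=d_q$. We have $p\le q\le i<n$ and $k=w(q)$. Put $e_r=a\,d_r$ and $m_r=w(i+1)+r-p$ for $p\le r\le q$. By~\eqref{E:Delay}, we have
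\begin{equation}
\label{E:Room}
m_r\le w(q+1)+q-1<k.
\end{equation}
We show by induction on~$r$ that $e_r$ lies in~$C_{m_r}$ and has label at least $i+1$. For $r=p$, this holds because $e_p$ is~$d_{i+1}$.

Assume $r<q$ and the result up to~$r$. By Definition~\ref{D:Pattern}$(ii)$, we have $\pi_0(d_r)=d_s$ with $p\le s\le r$. Hence we find
\[
e_{r+1}=a(d_rd_s)=e_re_s.
\]
The pair $(d_r,d_s)$ is generic by~\eqref{E:Edges}, and $(a,d_{r+1})$ is generic because of $d_{r+1}\le b$. So $(e_r,e_s)$ is generic by Proposition~\ref{P:Rules}$(iii)$. The labels of $e_r$ and~$e_s$ have delay at most $w(i+1)$, hence at most~$m_r$. So $e_r$ lies in~$X_{m_r}$ and, by~\eqref{E:Active}, the triple $(m_{r+1},e_r,e_s)$ is admissible, of rank~$m_{r+1}$. By~\eqref{E:Room}, the main induction hypothesis applies to it. It gives $e_{r+1}\in C_{m_{r+1}}$ and $\lambda(e_{r+1})\ge\lambda(e_s)\ge i+1$.

For $r=q$, we obtain $ab\in C_k$ and $\lambda(ab)>q$. So $ab$ is good.

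\smallskip
\emph{Case 2: $j\ge1$ and $a\in C_{j-1}$.} Suppose $b<\pi_{j-1}(a)$. As $b\ge\pi_j(a)$ holds, the pointer of~$a$ has changed, so $a$ lies in~$X_{j-1}$. Then $ab$ is one of the elements~\eqref{E:New} inserted in~$C_j$, and its label is~$\lambda(b)$.

Suppose $b\ge\pi_{j-1}(a)$ and $b\in C_{j-1}$. Then $(j-1,a,b)$ is admissible, its rank is at most~$k$, and it precedes $(j,a,b)$. The conclusion for this triple implies that $ab$ is good.

There remains the case $b\ge\pi_{j-1}(a)$ with $b\notin C_{j-1}$. Let $b_1b_2$ be the decomposition of~$b$. We have
\[
b_1\in X_{j-1},\qquad b_2\in C_j,\qquad b_2<\pi_{j-1}(b_1),\qquad\lambda(b_2)=\lambda(b).
\]
As $b_1$ is the largest element of~$C_{j-1}$ below~$b$, we have $\pi_{j-1}(a)\le b_1\le a$. So $a$ lies in~$X_{j-1}$ by Lemma~\ref{L:Saturated}, and $\pi_j(a)$ is~$x$. The pair $(b_1,b_2)$ is generic by~\eqref{E:Edges} and Proposition~\ref{P:Rules}$(ii)$. By Proposition~\ref{P:Rules}$(iii)$, so are $(a,b_1)$, $(a,b_2)$ and $(ab_1,ab_2)$.

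The triple $(j-1,a,b_1)$ is admissible, and its rank is $j-1<k$. We deduce $ab_1\in C_{j-1}$ and $\lambda(ab_1)\ge\lambda(b_1)$. As $ab_1<ab\le T$ holds, $ab_1$ lies in~$X_{j-1}$. Next, $(j,a,b_2)$ is admissible, and it precedes $(j,a,b)$ by the fourth criterion. So $ab_2$ is good. Finally we have $ab=(ab_1)(ab_2)$ and $ab_1>a$, so the claim shows that $ab$ is good.

\smallskip
\emph{Case 3: $j\ge1$ and $a\notin C_{j-1}$.} Let $a_1a_2$ be the decomposition of~$a$, with $a_1$ in~$X_{j-1}$. By Lemma~\ref{L:Phi}$(i)$, we have $a_1\pi_j(a_2)\le b\le a_1a_2$. Hence $b$ is also one of the elements inserted after~$a_1$, and we have $b=a_1b_2$ with
\[
b_2\in C_j,\qquad\pi_j(a_2)\le b_2\le a_2<\pi_{j-1}(a_1),\qquad\lambda(b_2)=\lambda(b).
\]
Put $c=a_2b_2$, so that $ab=a_1c$ holds. The pair $(a_1,\pi_{j-1}(a_1))$ is generic by~\eqref{E:Edges}. So Proposition~\ref{P:Rules}$(iv)$ shows that $(a_2,b_2)$ and $(a_1,c)$ are generic. In particular, we have $c\le a_1<ab$. Hence $(j,a_2,b_2)$ is admissible and precedes $(j,a,b)$ by the fourth criterion, and $c$ is good. As $(j,a,b)$ is not old, the claim applies with $a'=a_1$, and $ab$ is good.
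\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Stable}]
The pattern~$C_N$ includes~$C_0$, and the bound on its size follows from Lemma~\ref{L:Phi}$(i)$. All delays are at most~$N$, so every admissible triple $(N,a,b)$ has rank~$N$. Lemma~\ref{L:Key} then gives $ab\in C_N$, which means that $C_N$ is $t$-stable. The construction of~$C_N$ depends on~$u$ only, so the same pattern works for every~$t$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Proposition~\ref{P:Known}$(ii)$, one of $[\bar t]$ and $[\bar t']$ is a prefix of the other. So there exist LD-equivalent terms $t_1,t_2$ of the form~\eqref{E:Padded}. By Proposition~\ref{P:Known}$(i)$, they have a common expansion.

Let $u$ be any common expansion of two such terms, and let $n$ be its number of leaves. The cuts of $t_1$ and~$t_2$ are cuts of~$u$. By Theorem~\ref{T:Stable}, they lie in a pattern with at most $E(n)$ elements that is both $t_1$-stable and $t_2$-stable. By Proposition~\ref{P:Trap}, the algorithm stops on $(t_1,t_2)$ within the announced bounds.

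Now assume that a Polish step applies to $(t,t')$. The words $\Pol(t_1)$ and $\Pol(t_2)$ begin with $\Pol(\bar t)$ and $\Pol(\bar t')$. So their first discrepancy has the same position and the same type as that of $\Pol(t)$ and $\Pol(t')$. Hence the same step applies to $(t_1,t_2)$, inside $\bar t$ or~$\bar t'$, and the two resulting pairs are again related by~\eqref{E:Padded}. By induction, the run on $(t,t')$ is no longer than the run on $(t_1,t_2)$, and its terms are no larger.
\end{proof}

\begin{coro}
The Polish Algorithm solves the word problem of~LD for any number of variables, and it returns a common expansion whenever its inputs are equivalent. On one-variable terms, it decides the ordering~$<$.
\end{coro}

\begin{proof}
The final terms are expansions of the initial ones. If they are equal, the inputs are equivalent. If the word of one is a proper initial segment of the word of the other, then the former term is an iterated left subterm of the latter. Its class is then a proper prefix, and the inputs are inequivalent by Proposition~\ref{P:Known}$(ii)$. If the first discrepancy involves two variables, the cuts at that leaf form a clash, and the inputs are inequivalent by Lemma~\ref{L:Clash}. The last case cannot occur with one variable.
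\end{proof}

\subsection{Expansions of a common term}

When the inputs are expansions of one term, no delay is needed and the powers of~$\phi$ themselves bound the algorithm, as the powers of~$\Delta_n$ bound least common multiples of braids.

\begin{prop}
\label{P:Ancestor}
Assume that $t_1,t_2$ are expansions of a term~$t$, and that $\phi^k(t)$ is an expansion of both. Then no term produced by the Polish Algorithm from $(t_1,t_2)$ has more leaves than~$\phi^k(t)$.
\end{prop}

\begin{proof}
As above, we may assume that $t$ is a one-variable term. Perform the construction of Section~\ref{S:Delay} with $u=t$ and with all delays equal to~$0$. By the result recalled after Definition~\ref{D:Phi}, we have $C_k=\Cut(\phi^k(t))$.

Lemma~\ref{L:Saturated} and the proof of Lemma~\ref{L:Key} only use the fact that $w$ is non-increasing, except in Case~1. In that case, $b>\pi_0(a)$ is now impossible. Indeed, Proposition~\ref{P:Rules}$(ii)$ would give $\tilde d_{i+1}=\tilde d_i\,\tilde d_p$, whereas the last variables of these elements are $x_{i+1}$ and~$x_p$. So $ab$ is~$d_{i+1}$, which is good. Hence Lemma~\ref{L:Key} remains valid, and $C_k$ is $t$-stable.

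All terms in the run are expansions of~$t$. So the pairs $(a_j,b)$ in the proof of Proposition~\ref{P:Trap} are $t$-generic, and that proof shows that all cuts remain in~$C_k$.
\end{proof}

The bound of Theorem~\ref{T:Main} is a tower of exponentials, and we make no claim that it is sharp. This leaves the following question.

\begin{ques}
Is the running time of the Polish Algorithm bounded by an elementary function of the size of its inputs?
\end{ques}

\end{document}
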